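\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\dofbar}{\overline{d}}
\newcommand{\dstar}{d^{\star}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{A Short Proof of the Degrees of Freedom Formula for the $3$-User Rank-Deficient MIMO Interference Channel}
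\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula of Zeng, Xu, Guan, Gunawan and Wang for the spatially-normalized degrees of freedom (DoF) of the $3$-user $M_T\times M_R$ multiple-input multiple-output (MIMO) interference channel with rank-deficient channel matrices. The achievability proof rests on one observation: the pairs of transmit vectors that cancel at a receiver form the input spaces of a smaller $3$-user network, and any alignment scheme for the smaller network yields one for the original. The resulting induction works for arbitrary interfering matrices, so no linear independence of aligned vectors has to be verified. The converse applies a replication bound to a line of users, and all the outer bounds caused by interference follow from one rank computation. The proof covers all parameter values and both orderings of $M_T$ and $M_R$. It uses neither a layered equivalent channel nor the known full-rank result, which it recovers as a special case.
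\end{abstract}

\section{Introduction}
The degrees of freedom (DoF) of an interference channel (IC) measure how its capacity grows at high signal-to-noise ratio. For three users with the same number of antennas at every node, Cadambe and Jafar \cite{CJ} showed that interference alignment gives each user half of its interference-free DoF. Unequal numbers of transmit and receive antennas are much harder to handle. Wang, Gou and Jafar \cite{WGJ} settled the full-rank $M_T\times M_R$ case, up to spatial normalization, using subspace alignment chains and a genie argument that peels off the layers of an equivalent channel. Independently, Bresler, Cartwright and Tse \cite{BCT} determined when linear alignment without symbol extensions is feasible, using alignment paths and the rank of a block-bidiagonal matrix. A related construction appears in \cite{AEN}.

Rank-deficient multiple-input multiple-output (MIMO) ICs were studied by Chae and Chung \cite{CC} and by Krishnamurthy, Ramakrishnan and Jafar \cite{KRJ}, whose results include the $3$-user case with $M_T=M_R$. The formula for general $M_T$ and $M_R$ is due to Zeng, Xu, Guan, Gunawan and Wang \cite{ZXGGW}. Their proof changes bases to expose a full-rank network inside the given one, and then applies the methods of \cite{WGJ} to it. The converse is written out for $M_T\le M_R$ and chains of length at most two. For longer chains, and for the linear independence of the aligned precoding vectors, it relies on the arguments of \cite{WGJ}. Later, Yuan, Sun and Jafar \cite{YSJ} showed that outer bounds for MIMO ICs can be obtained more simply by replicating users and letting the replicas cooperate.

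In this paper we prove the theorem of \cite{ZXGGW} from elementary linear algebra and standard entropy inequalities. The main simplification is in the achievability part. The chain constructions of \cite{WGJ,BCT,ZXGGW} solve a long system of alignment equations, may have to combine chains of two lengths, and then need the resulting vectors to be independent. We replace all of this by one induction. At each receiver, consider the pairs of interfering vectors that cancel each other. These three spaces of pairs, with their coordinate projections, form a smaller network of the same kind. We take the \emph{interference} spaces of the smaller network as the \emph{transmit} spaces of the original one. If such a space is smaller than expected, we just enlarge it, which is why no independence argument is needed. The passage to the smaller network is a variant of the reflection functors of Bernstein, Gelfand and Ponomarev \cite{BGP}, although we use no result from that theory. We are not aware of an earlier use of this induction for the present channel. Quiver representations have recently been applied to a different capacity problem in \cite{Sun}.

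The converse combines two known ideas: the replication and cooperation argument of \cite{YSJ}, and the block-bidiagonal matrix of \cite{BCT}. What we add is a bound on the rank of this matrix for rank-deficient links. A single family of inequalities then gives every term of the formula other than the single-user bound. Reciprocal channels are handled by transposing the matrix.

\emph{Notations:} Bold letters denote vectors and matrices, and calligraphic letters denote sets and vector spaces. We write $\mathbf A^T$, $\mathbf A^H$, $\mathbf A^\dagger$ and $\cN(\mathbf A)$ for the transpose, conjugate transpose, pseudoinverse and null space of $\mathbf A$. The nullity of $\mathbf A$ is $\dim\cN(\mathbf A)$. A superscript $n$ on a signal denotes a block of $n$ channel uses.

\section{System Model}\label{sec:model}
There are three transmitters with $M_T$ antennas each and three receivers with $M_R$ antennas each. Subscripts of channel matrices and rates are read modulo $3$. Receiver $k$ wants the message $W_k$ of transmitter $k$ and observes
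\begin{equation}\label{eq:model}
\by_k=\bH_{k(k-1)}\bx_{k-1}+\bH_{kk}\bx_k+\bH_{k(k+1)}\bx_{k+1}+\bz_k .
\end{equation}
Here $\bz_k$ is white circularly symmetric Gaussian noise of unit variance, and each transmitter has average power at most $\rho$. The matrices $\bH_{kk}$, $\bH_{k(k+1)}$ and $\bH_{k(k-1)}$ have ranks $D_0$, $D_1$ and $D_2$, respectively, each at most $\min(M_T,M_R)$. They are constant in time and known to all nodes.

As in \cite{ZXGGW}, the channel is generic. A matrix of rank $D$ is the product of an $M_R\times D$ factor and a $D\times M_T$ factor, and the entries of all factors are independent and continuously distributed. We use genericity only through two facts: every matrix of rank at most $D$ is such a product, and a nonzero polynomial in the entries of the factors is almost surely nonzero.

Let $R_\Sigma(\rho)$ be the sum capacity. The DoF per user and its spatially-normalized version are
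\begin{equation*}
d=\limsup_{\rho\to\infty}\frac{R_\Sigma(\rho)}{3\log\rho},\qquad
\dofbar=\max_{q\in\mathbb Z^+}\frac{d(qM_T,qM_R,qD_0,qD_1,qD_2)}{q}.
\end{equation*}
Our lower bounds also hold with $\liminf$ in place of $\limsup$. We put
\begin{gather*}
M=\min(M_T,M_R),\qquad N=\max(M_T,M_R),\qquad D_t=D_1+D_2,\\
\delta=N-M,\qquad s=2M-D_t .
\end{gather*}

\section{Main Result and Discussions}\label{sec:main}
\begin{theorem}[Zeng \emph{et al.} \cite{ZXGGW}]\label{thm:main}
Almost surely, the channel with parameters $(M_T,M_R,D_0,D_1,D_2)$ has $\dofbar=\dstar$, where
\begin{equation}\label{eq:dstar}
\dstar=\begin{cases}
\min\left(D_0,\frac{N+M-D_t}{2}\right), & D_t\le M,\\[1ex]
\min\left(D_0,\frac N2,\frac{pM}{2p-1},\frac{pN+2M-D_t}{2p+1}\right), & D_t>M,
\end{cases}
\end{equation}
and $p=\big\lceil\frac{D_t-M}{N-M}\big\rceil$. If $D_t>M=N$, then $p=\infty$ and the last two terms are read as their common limit $N/2$.
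\end{theorem}

We prove that, without any spatial extension, almost surely
\begin{equation}\label{eq:sandwich}
\lfloor\dstar\rfloor\le d\le\dstar .
\end{equation}
This implies the theorem. Indeed, scaling the five parameters by $q$ leaves $p$ unchanged and multiplies $\dstar$ by $q$. So every extension has normalized DoF at most $\dstar$, with equality when $q\dstar$ is an integer. Such a $q$ exists because $\dstar$ is rational.

The upper bound in \eqref{eq:sandwich} is proved in Section~\ref{sec:outer}, after a rank computation in Section~\ref{sec:chain}. The lower bound is proved in Section~\ref{sec:inner}. When $D_t>M$ and $N>M$, both proofs use the definition of $p$ in the form
\begin{equation}\label{eq:p}
M-p\delta\le s<M-(p-1)\delta .
\end{equation}

\begin{remark}
Taking $D_0=D_1=D_2=M$ gives the DoF theorem of \cite{WGJ}. Taking $M_T=M_R$ gives the spatially-normalized form of the $3$-user result of \cite{KRJ}. Neither result is assumed below.
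\end{remark}

\section{The Interference Matrix of a Line of Users}\label{sec:chain}
Fix integers $\ell\ge1$ and $m$, and let $\cJ=\{m,m+1,\dots,m+2\ell\}$. Split $\cJ$ by parity into sets $\cT$ and $\cR$. The two endpoints go into $\cT$ if $M_T\le M_R$, and into $\cR$ otherwise. In both cases
\begin{equation}\label{eq:count}
|\cT|M_T+|\cR|M_R=(\ell+1)M+\ell N .
\end{equation}
Let $\bC$ be the block matrix with rows indexed by $j\in\cR$ and columns by $i\in\cT$, whose $(j,i)$ block is $\bH_{ji}$ if $|i-j|=1$ and zero otherwise. For example, if $M_T\le M_R$, $m=0$ and $\ell=3$, then
\begin{equation*}
\bC=\begin{bmatrix}
\bH_{13}&\bH_{12}&\mathbf 0&\mathbf 0\\
\mathbf 0&\bH_{32}&\bH_{31}&\mathbf 0\\
\mathbf 0&\mathbf 0&\bH_{21}&\bH_{23}
\end{bmatrix}.
\end{equation*}
For full-rank links, this is the matrix studied in \cite{BCT}.

\begin{lemma}\label{lem:rank}
Almost surely, $\rank\bC\ge(\ell+1)M-\nu_\ell$, where
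\begin{equation*}
\nu_\ell=\begin{cases}
M+\ell(M-D_t), & D_t\le M,\\
\max(s,\,M-\ell\delta), & D_t>M.
\end{cases}
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Transposing $\bC$ exchanges $\cT$ with $\cR$, $M_T$ with $M_R$, and $D_1$ with $D_2$. So we may assume $M_T=M$, and then $\bC$ has $(\ell+1)M$ columns. The minors of $\bC$ are polynomials in the entries of the channel factors. It therefore suffices to find one channel for which $\bC$ has nullity at most $\nu_\ell$.

We take $\bH_{k(k+1)}=\mathbf A$ and $\bH_{k(k-1)}=\mathbf B$ for all $k$, with $\mathbf A$ and $\mathbf B$ built from blocks of the Kronecker canonical form \cite[Ch.~XII]{Gant}. The null vectors $(\bx_0,\dots,\bx_\ell)$ of $\bC$ are the solutions of
\begin{equation}\label{eq:null}
\mathbf B\bx_{i-1}+\mathbf A\bx_i=\mathbf 0,\qquad i=1,\dots,\ell .
\end{equation}

\emph{Low-interference case, $D_t\le M$.} Let $\mathbf A$ and $\mathbf B$ be coordinate projections onto disjoint sets of $D_1$ and $D_2$ coordinates of $\CC^M\subseteq\CC^N$. Then \eqref{eq:null} sets $\ell D_t$ distinct coordinates to zero. The nullity is $(\ell+1)M-\ell D_t=\nu_\ell$.

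\emph{High-interference case, $D_t>M$.} Let $\Pi_e$ be the $e$-dimensional space of polynomials in $t$ of degree less than $e$, with $\Pi_e=\{0\}$ for $e\le 0$. Identify
\begin{equation*}
\CC^M=\CC^{M-D_2}\oplus\CC^{M-D_1}\oplus\Pi_{M-s},\qquad
\CC^N=\CC^{M-D_2}\oplus\CC^{M-D_1}\oplus\Pi_{N-s},
\end{equation*}
and define
\begin{equation*}
\mathbf A(\mathbf u,\mathbf w,f)=(\mathbf u,\mathbf 0,f),\qquad
\mathbf B(\mathbf u,\mathbf w,f)=(\mathbf 0,\mathbf w,t^{\delta}f).
\end{equation*}
These maps have ranks $D_1$ and $D_2$. With $\bx_i=(\mathbf u_i,\mathbf w_i,f_i)$, equation \eqref{eq:null} says that $\mathbf u_i=\mathbf 0$, $\mathbf w_{i-1}=\mathbf 0$ and $f_i=-t^\delta f_{i-1}$. Hence a null vector is determined by $\mathbf u_0$, $\mathbf w_\ell$ and $f_0$. Since $f_\ell=\pm t^{\ell\delta}f_0$ lies in $\Pi_{M-s}$, we have $f_0\in\Pi_{M-s-\ell\delta}$. The nullity is thus at most $s+\max(0,M-s-\ell\delta)=\nu_\ell$.
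\end{IEEEproof}

\section{Information Theoretic DoF Outer Bound}\label{sec:outer}
Fix the channel, a power $\rho\ge1$, and a sequence of codes of length $n$ with rates $(R_1,R_2,R_3)$ and vanishing error probability. Constants in $O(\cdot)$ terms may depend on the channel and on $\ell$, but not on $n$, $\rho$ or the codes. Terms $o(n)$ come from Fano's inequality.

Let $\bx^n$ stack a fixed number $\gamma$ of codewords, and let $\mathbf F$ be a fixed matrix. Let $\bz^n$ be i.i.d.\ circularly symmetric Gaussian noise, independent of $\bx^n$, with a fixed nonsingular covariance $\mathbf K$. The time-averaged second moment matrix of $\bx$ is at most $\gamma\rho\mathbf I$. The Gaussian maximum entropy bound and the concavity of $\log\det$ \cite{CT} give
\begin{equation}\label{eq:ent}
h(\mathbf F\bx^n+\bz^n)\le n\log\det\big(\pi e(\gamma\rho\mathbf F\mathbf F^H+\mathbf K)\big)
\le n\rank(\mathbf F)\log\rho+O(n).
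\end{equation}
Also $h(\bz^n)=O(n)$. In particular,
\begin{equation*}
nR_k-o(n)\le I(W_k;\by_k^n\mid W_{k-1},W_{k+1})\le nD_0\log\rho+O(n),
\end{equation*}
so $d\le D_0$. The other bounds come from the next lemma, which is an instance of the method of \cite{YSJ}.

\begin{lemma}\label{lem:line}
For every channel, with $\cJ$ and $\bC$ as in Section~\ref{sec:chain},
\begin{equation*}
\sum_{j\in\cJ}R_j\le\big((\ell+1)M+\ell N-\rank\bC\big)\log\rho+O(1).
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Give each integer $i$ with $m-1\le i\le m+2\ell+1$ its own independent message $W_i$, and encode it into $\bx_i^n$ with the code of user $i\bmod 3$. For $j\in\cJ$, define $\by_j$ by \eqref{eq:model}, with independent noises and \emph{without} reducing the subscripts of signals modulo $3$. The integers $j-1,j,j+1$ represent the three different users. So $(W_j,\by_j^n)$ has the same distribution as in the original network, and $W_j$ can be decoded from $\by_j^n$.

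Let $W$ collect the messages indexed by $\cT$, and let $W'$ collect all the others, including those indexed by $\cR$. Fano's inequality and the chain rule give
\begin{align}
n\sum_{j\in\cJ}R_j-o(n)
&\le I(W';\by_\cR^n)+I(W;\by_\cR^n,\by_\cT^n\mid W')\notag\\
&=I(W,W';\by_\cR^n)+I(W;\by_\cT^n\mid\by_\cR^n,W').\label{eq:two}
\end{align}
By \eqref{eq:ent}, the first term of \eqref{eq:two} is at most $n|\cR|M_R\log\rho+O(n)$.

In the second term, subtract the codewords determined by $W'$. No two elements of $\cT$ are adjacent, so the outputs become
\begin{equation*}
\tilde\by_\cR=\bC\bx_\cT+\bz_\cR,\qquad \tilde\by_\cT=\bG\bx_\cT+\bz_\cT,
\end{equation*}
where $\bG$ is block diagonal with blocks $\bH_{ii}$, $i\in\cT$. These signals and $W$ are jointly independent of $W'$. The second term therefore equals
\begin{align*}
h(\tilde\by_\cT^n\mid\tilde\by_\cR^n)-h(\bz_\cT^n)
&\le h(\tilde\by_\cT^n-\bG\bC^\dagger\tilde\by_\cR^n)+O(n)\\
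&=h\big(\bG(\mathbf I-\bC^\dagger\bC)\bx_\cT^n+\bz_\cT^n-\bG\bC^\dagger\bz_\cR^n\big)+O(n)\\
&\le n\big(|\cT|M_T-\rank\bC\big)\log\rho+O(n).
\end{align*}
The last step uses \eqref{eq:ent} and the fact that $\mathbf I-\bC^\dagger\bC$ is the projection onto $\cN(\bC)$. Add the two bounds, use \eqref{eq:count}, divide by $n$, and let $n\to\infty$.
\end{IEEEproof}

Now add the inequalities of Lemma~\ref{lem:line} for $m=0,1,2$. Each of $R_1,R_2,R_3$ occurs $2\ell+1$ times. By Lemma~\ref{lem:rank}, letting $\rho\to\infty$ shows that almost surely
\begin{equation}\label{eq:master}
(2\ell+1)\,d\le\ell N+\nu_\ell\qquad\text{for all }\ell\ge1 .
\end{equation}

\subsection{Low-Interference Case: $D_t\le M$}
Letting $\ell\to\infty$ in \eqref{eq:master} gives $d\le(N+M-D_t)/2$.

\subsection{High-Interference Case: $D_t>M$}
Here $\nu_\ell\le M$, so letting $\ell\to\infty$ gives $d\le N/2$. This is all that is needed when $M=N$. When $M<N$, we take $\ell=p$ and $\ell=p-1$. By \eqref{eq:p}, $\nu_p=s$, and $\nu_{p-1}=M-(p-1)\delta$ if $p\ge2$. Thus
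\begin{equation*}
(2p+1)\,d\le pN+2M-D_t,\qquad (2p-1)\,d\le pM .
\end{equation*}
For $p=1$, the second inequality holds because $d\le D_0\le M$. This proves $d\le\dstar$.

\section{Achievability Proof}\label{sec:inner}
Let $r=\lfloor\dstar\rfloor$, so that $r\le D_0\le M$. We may assume $r\ge1$. We shall find matrices $\bV_k\in\CC^{M_T\times r}$ and $\bU_k\in\CC^{M_R\times r}$ of rank $r$, depending only on the interfering links, such that
\begin{equation}\label{eq:align}
\bU_k^T\bH_{ki}\bV_i=\mathbf 0\qquad\text{for all }i\ne k .
\end{equation}

This is enough. For fixed interfering links, $\det(\bU_k^T\bH_{kk}\bV_k)$ is a polynomial in the factors of $\bH_{kk}$. It equals $1$ when $\bH_{kk}$ is the product of a right inverse of $\bU_k^T$ and a left inverse of $\bV_k$, which has rank $r\le D_0$. So it is almost surely nonzero.\footnote{No measurable choice of $\bU_k,\bV_k$ is required. The set of channels for which \eqref{eq:align} has a solution with all three determinants nonzero is the projection of a $\sigma$-compact set. It is therefore a Borel set, and Fubini's theorem applies to it.} Precoding with $\bV_k$ and filtering with $\bU_k^T$ then gives each user an invertible $r\times r$ Gaussian channel without interference. Hence $d\ge r$.

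Transposing \eqref{eq:align} gives the same problem with $M_T,M_R$ exchanged and $D_1,D_2$ exchanged, which is the usual reciprocity \cite{GCJ}. So from now on we assume $M_T=M$ and $M_R=N$.

Given subspaces $\cV_k$ of the three input spaces, the interference space at receiver $k$ is
\begin{equation*}
\cI_k=\bH_{k(k+1)}\cV_{k+1}+\bH_{k(k-1)}\cV_{k-1}.
\end{equation*}
We say that the interfering links \emph{admit} $(v,Z)$ if there are subspaces $\cV_1,\cV_2,\cV_3$ of dimension $v$ with $\dim\cI_k\le Z$ for all $k$. If they admit $(r,N-r)$, then \eqref{eq:align} is solved by letting the columns of $\bV_k$ be a basis of $\cV_k$ and the rows of $\bU_k^T$ be $r$ independent row vectors annihilating $\cI_k$. It remains to show that they do.

\subsection{Low-Interference Case: $D_t\le M$}
As in \cite{KRJ,ZXGGW}, zero forcing suffices. Choose integers $0\le t_1\le D_1$ and $0\le t_2\le D_2$ with $t_1+t_2=\min(D_t,M-r)$. Let $\cV_k$ be an $r$-dimensional subspace annihilated by $t_1$ independent rows of $\bH_{(k-1)k}$ and by $t_2$ independent rows of $\bH_{(k+1)k}$. It exists because $t_1+t_2\le M-r$. Then
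\begin{equation*}
\dim\cI_k\le(D_1-t_1)+(D_2-t_2)=\max(0,\,D_t-M+r)\le N-r,
\end{equation*}
since $r\le N$ and $2r\le N+M-D_t$.

\subsection{High-Interference Case: $D_t>M$}

\subsubsection{$M<N$}
In the following lemma all parameters are free, and the maps need not be generic.

\begin{lemma}\label{lem:induct}
Let $a,b,c,\delta\ge0$, $p\ge1$ and $0\le v\le M$ be integers. Let $\cX_1,\cX_2,\cX_3$ be input spaces of dimension $M$. For each $k$, let $\bH_{k(k\pm1)}$ be linear maps from $\cX_{k\pm1}$ to a common output space of dimension $M+\delta$. Suppose that every $\bH_{k(k+1)}$ has nullity at least $a$, that every $\bH_{k(k-1)}$ has nullity at least $b$, and that
\begin{equation}\label{eq:hyp}
a+b\le M-(p-1)\delta,\qquad v-(p-1)c\le M-(p-1)\delta,\qquad v-pc\le a+b .
\end{equation}
Then these maps admit $(v,v+c)$.
\end{lemma}

\begin{IEEEproof}
We use induction on $p$. If $v\le c$, any subspaces will do, because $\dim\cI_k\le2v\le v+c$. So assume $v>c$.

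Let $p=1$. By \eqref{eq:hyp} we can write $v-c=a'+b'$ with $0\le a'\le a$ and $0\le b'\le b$. Choose a $v$-dimensional space $\cV_k$ containing an $a'$-dimensional subspace of $\cN(\bH_{(k-1)k})$ and a $b'$-dimensional subspace of $\cN(\bH_{(k+1)k})$. This is possible because $a'+b'\le v\le M$. Then $\dim\cI_k\le(v-a')+(v-b')=v+c$.

Let $p\ge2$. The pairs that cancel at receiver $k$ form the space
\begin{equation*}
\cK_k=\big\{(\bx,\bx')\in\cX_{k+1}\oplus\cX_{k-1}:\ \bH_{k(k+1)}\bx+\bH_{k(k-1)}\bx'=\mathbf 0\big\},
\end{equation*}
whose dimension is at least $2M-(M+\delta)=M-\delta$. It contains $a$ independent vectors of the form $(\bx,\mathbf 0)$ and $b$ independent vectors of the form $(\mathbf 0,\bx')$. Since $a+b\le M-\delta$, there is a subspace $\cX_k'\subseteq\cK_k$ of dimension exactly $M-\delta$ containing these vectors.

Form a new network with input spaces $\cX_k'$, output spaces $\cX_k$, and interfering links
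\begin{equation*}
\bH'_{(k+1)k}(\bx,\bx')=\bx,\qquad \bH'_{(k-1)k}(\bx,\bx')=\bx' .
\end{equation*}
By the choice of $\cX'_k$, the map $\bH'_{(k-1)k}$ has nullity at least $a$, and $\bH'_{(k+1)k}$ has nullity at least $b$. Replacing $(M,v,p)$ by $(M-\delta,v-c,p-1)$ leaves the three inequalities \eqref{eq:hyp} unchanged. Moreover $v-c\le M-\delta$, because the inequality $v-jc\le M-j\delta$ is linear in $j$ and holds at $j=0$ and $j=p-1$. By induction, the new network admits $(v-c,v)$. That is, there are subspaces $\cV_k'\subseteq\cX_k'$ of dimension $v-c$ whose interference spaces $\cI_k'\subseteq\cX_k$ have dimension at most $v$.

Let $\cV_k$ be any $v$-dimensional subspace of $\cX_k$ containing $\cI_k'$. The two components of a vector in $\cV'_k$ lie in $\cI'_{k+1}$ and $\cI'_{k-1}$, so
\begin{equation*}
\cV_k'\subseteq(\cV_{k+1}\oplus\cV_{k-1})\cap\cK_k .
\end{equation*}
Thus the map $(\bx,\bx')\mapsto\bH_{k(k+1)}\bx+\bH_{k(k-1)}\bx'$ from $\cV_{k+1}\oplus\cV_{k-1}$ onto $\cI_k$ has nullity at least $v-c$. Hence $\dim\cI_k\le2v-(v-c)=v+c$.
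\end{IEEEproof}

Apply the lemma with $p$ as in Theorem~\ref{thm:main} and
\begin{equation*}
a=M-D_1,\qquad b=M-D_2,\qquad v=r,\qquad c=N-2r .
\end{equation*}
Then $a+b=s$, so the first inequality of \eqref{eq:hyp} follows from \eqref{eq:p}. The condition $c\ge0$ and the other two inequalities of \eqref{eq:hyp} are, respectively,
\begin{equation*}
r\le\frac N2,\qquad r\le\frac{pM}{2p-1},\qquad r\le\frac{pN+2M-D_t}{2p+1}.
\end{equation*}
All three hold because $r\le\dstar$. So the links admit $(r,r+c)=(r,N-r)$.

\subsubsection{$M=N$}
Here $2r\le N$. Suppose first that the six interfering matrices are invertible. We use the invariant subspace construction of \cite{CJ}. Put $\boldsymbol\Phi_k=\bH_{(k+1)(k-1)}^{-1}\bH_{(k+1)k}$. By triangularization over $\CC$, the matrix $\boldsymbol\Phi_2\boldsymbol\Phi_3\boldsymbol\Phi_1$ has an $r$-dimensional invariant subspace $\cV_1$. Set $\cV_3=\boldsymbol\Phi_1\cV_1$ and $\cV_2=\boldsymbol\Phi_3\cV_3$. Then $\cV_{k-1}=\boldsymbol\Phi_k\cV_k$ for every $k$, so the two interfering subspaces coincide at each receiver. Hence $\dim\cI_k=r\le N-r$.

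For arbitrary matrices, replace each interfering $\bH_{ki}$ by $\bH_{ki}+\epsilon\mathbf I$, which is invertible for all small $\epsilon>0$. Solve \eqref{eq:align} for the perturbed links, taking $\bU_k$ and $\bV_k$ with orthonormal columns. By compactness, these solutions converge along a sequence $\epsilon\to0$. The limits have orthonormal columns and satisfy \eqref{eq:align} for the original links.

This establishes \eqref{eq:sandwich} and completes the proof of Theorem~\ref{thm:main}.

\section{Numerical Example}\label{sec:example}
Take $(M_T,M_R,D_0,D_1,D_2)=(8,11,8,6,7)$. Then $\delta=3$, $s=3$, $p=2$, and $\dstar=\min(8,\frac{11}{2},\frac{16}{3},5)=5$.

For the converse, take $\ell=2$. The matrix $\bC$ has size $22\times24$ and nullity at most $\nu_2=3$. Inequality \eqref{eq:master} reads $5d\le22+3$.

For achievability, we have $a=2$, $b=1$ and $c=1$. The smaller network has $5$-dimensional inputs and $8$-dimensional outputs. Each of its transmitters sends $4$ streams, and $3$ of them are zero-forced at one of the two unintended receivers. Its interference spaces therefore have dimension at most $8-3=5$. These spaces, enlarged to dimension $5$ if necessary, are the transmit spaces of the original network. At each original receiver, the $10$ interfering streams satisfy $4$ independent linear relations. They occupy at most $6$ of the $11$ dimensions, which leaves $5$ for the desired streams.

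\section{Conclusion}\label{sec:conclusion}
We have proved the DoF formula of \cite{ZXGGW} for all parameter values, with the full-rank theorem of \cite{WGJ} as a special case. The outer bound comes from the rank of the interference matrix of a line of replicated users. The inner bound comes from an induction that reduces alignment to zero forcing in a smaller network, with a separate invariant subspace argument for square channels. Genericity is needed only for the rank in Lemma~\ref{lem:rank} and for the direct links. The alignment equations themselves are solvable for every set of interfering matrices with the given ranks.

As in \cite{ZXGGW}, non-integer values of $\dstar$ are attained through spatial extension. The argument does not decide whether time or frequency extensions always suffice.

\end{document}
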